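\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ve}{\varepsilon}
\newcommand{\Res}{\mathop{\rm res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Finite root systems and exceptional deformed $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which fermionic Dynkin diagrams carry a non-trivial deformed $W$-algebra. We show that if a non-constant finite sum of vertex operators commutes with a connected system of deformed screening operators with real exponents, then the associated Nichols algebra has a finite root system. Conversely, we construct such sums for all fermionic diagrams with a finite root system, using quivers with potential.

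Besides the diagrams of complex Lie superalgebras, the list contains the types $\mf g(2,3)$ and $\mf g(4,3)$, known from characteristic three, and the unidentified types $\mf{ufo}(4)$ and $\mf{ufo}(6)$. With bosonic screenings we also obtain $\mf g(8,6)$, $\mf{el}(5;5)$, $\mf{ufo}(2)$, and $\mf{ufo}(5)$.
\end{abstract}

\maketitle

\section{Introduction}
A deformed $W$-algebra is generated by the currents which commute with a system of screening operators, and this system is encoded in a deformed Cartan matrix. Such algebras have been attached to simple Lie algebras, \cite{FR}, to quivers, \cite{KP}, and to several families of Lie superalgebras, \cite{FJMV}, \cite{FJM}, \cite{FJM2}. For recent work on their currents and on the related representation theory see \cite{A}, \cite{BBF}, \cite{DM}. In these works one starts from a known Dynkin diagram or quiver.

Feigin, Jimbo, and Mukhin, \cite{FJM}, start instead from an arbitrary Cartan matrix of fermionic type. They find finite currents of degree zero in types $\mf{gl}$, $\mf{osp}$, and D$(2,1;\alpha)$, and they ask for the list of all Cartan matrices which have such currents. They also ask, for the corresponding quantum groups, whether there is anything of interest outside of the theory of Lie superalgebras.

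In conformal field theory, screening systems with a current of spin three were classified in \cite{LS}. Screening operators are also known to be related to Nichols algebras, \cite{ST}, \cite{L}, \cite{FL}, and the Nichols algebras of diagonal type with a finite root system were classified by Heckenberger, \cite{H2}. His list is longer than that of Lie theory. It includes root systems of Lie superalgebras in characteristics $3$ and $5$, and twelve ``unidentified'' types, \cite{AA}.

\medskip

We show that deformed $W$-algebras are governed by this longer list. The main result, Theorem \ref{main}, says that a connected fermionic diagram carries a non-constant finite current if and only if its root system is finite. For independent parameters, as in \cite{FJM}, this leaves exactly the diagrams found there. When the entries of the Cartan matrix involve fractional powers of the elliptic parameter, there are further diagrams. Five of them, of four types, come from no complex Lie superalgebra. To our knowledge, deformed $W$-algebras of these types have not been constructed before.

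Each half of the proof holds in greater generality. Theorem \ref{nec} proves finiteness of the root system for bosonic and fermionic screenings alike, with no assumption of genericity or tameness. To every primitive root we attach a multiple integral of screening currents, and we show that a finite current cannot commute with infinitely many of them. Theorem \ref{pot} produces finite currents, as terminating Jackson sums, from any suitable potential with a finite-dimensional Jacobian algebra.

\medskip

Several ideas are borrowed. Gamma functions pass between additive and multiplicative problems in \cite{GT}. Our treatment of words is modeled on \cite{Le}, \cite{TW}. The shuffle product in Section \ref{sec suff} is that of \cite{KS}, and the description of a highest weight module by iterated residues follows \cite{N}. The central elements in Section \ref{sec pot} imitate those of \cite{ER}. The examples derived from $E_8$ were suggested by restriction of root systems, \cite{CL}, and by semisimplification, \cite{K}.

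Some questions are left open. The classification is that of diagrams, that is, of the exponents in the Cartan matrix modulo integers. We decide the question for an individual matrix with a diagram from the list only in the range given in Theorem \ref{main}(b). Our currents may contain derivatives, and we do not determine when they can be chosen tame.

\medskip

Section \ref{sec def} contains the definitions and the statements. Section \ref{sec words} collects facts about roots, which are used in Section \ref{sec nec} to prove Theorem \ref{nec}. Theorem \ref{pot} is proved in Section \ref{sec suff}. In Section \ref{sec pot} we find the potentials and complete the classification.

\section{The currents.}\label{sec def}
In this section we define the currents and state the results.

\subsection{The terminology}
Let $I=\{1,\dots,r\}$ be the set of colors, and let $(\kappa_{ij})_{i,j\in I}$ be a real symmetric matrix. Set
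$$
C_{ij}=\delta_{ij}(q-q^{-1})+q^{\kappa_{ij}}-q^{-\kappa_{ij}},\qquad K_{ij}=\delta_{ij}+\kappa_{ij},\qquad t_{ij}=(1+\kappa_{ij})/2 .
$$
We call $C$ a Cartan matrix if $\det C$ is not identically zero in $q$. This is automatic if all $|\kappa_{ij}|<1$. We call $C$ fermionic if all $\kappa_{ii}=0$. The matrices of \cite{FJM} are obtained by writing their independent variables as $q_a=q^{k_a}$, with $1,k_1,k_2,\dots$ linearly independent over $\Q$.

We fix a value $0<q<1$ and write the spectral parameter as $q^{2x}$, $x\in\R$. A field is a family of invertible formal Taylor series, one at each point of $\R$. A symbol $T=T[Y]$ is a polynomial in finitely many of the values $Y_i(x)^{\pm1}$, $\partial^nY_i(x)$ of fields $Y_1,\dots,Y_r$. It stands for a finite normally ordered sum of vertex operators and their derivatives. It has degree zero if it is invariant under multiplication of each $Y_i$ by a constant.

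Let $C$ act on vectors of functions, with $q^a$ acting as $x\mapsto x+a/2$. Let $(\nabla s)(x)=s(x-\frac12)-s(x+\frac12)$. The affine roots are $A_i=\exp(C\log Y)_i$. A screening current of color $i$ for $Y$ is any field $S_i$ such that
\begin{equation}\label{S}
S_i(x-\tfrac12)=A_i(x)S_i(x+\tfrac12).
\end{equation}
Let $\phi(u)=(q^u-q^{-u})/(2\log q)$. Let $Y^{i,w}$ be obtained from $Y$ by replacing $Y_i(x)$ with $Y_i(x)/\phi(w-x)$. We say that $T$ commutes with the screening operators if
\begin{equation}\label{comm}
\sum_{x\in\R}\Res_{w=x}S_i(w)\,T[Y^{i,w}]\,dw=0
\end{equation}
for all $i$, $Y$, and $S_i$. Let $\cW(C)$ be the space of such symbols of degree zero. We call its elements finite currents. It always contains the constants.

By Wick's theorem, \eqref{comm} is the formal commutativity of \cite[Section 6.2]{FJM}. The conventions there differ from ours by exponential factors in $S_i$, which do not matter by Lemma \ref{norm}(b). Thus by \cite[Theorem 6.1]{FJM} every finite tame $qq$-character of degree zero gives a finite current.

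The diagram of $C$ has vertex set $I$. Two vertices $i\ne j$ are joined if $\kappa_{ij}\notin\Z$, and the edge is labeled by $\kappa_{ij}\bmod\Z$. The root system of $C$ is that of the Nichols algebra with braiding $e^{\pi\ii K_{ij}}$, see Section \ref{sec words}.

\subsection{The results}
\begin{thm}\label{nec}
Let $C$ be a Cartan matrix with a connected diagram. If $\cW(C)\ne\C$, then the root system of $C$ is finite.
\end{thm}

Let $Q$ be the quiver with vertex set $I$ and one arrow $i\to j$ of degree $t_{ij}$ for every ordered pair $(i,j)$, including $i=j$. By a potential we mean a finite linear combination $W$ of oriented cycles of \emph{integer} degree. It need not be homogeneous. The Jacobian algebra $J(W)$ is the quotient of the completed path algebra by the closed ideal generated by the cyclic derivatives of $W$.

\begin{thm}\label{pot}
Let $C$ be a Cartan matrix such that all $t_{ij}$ are positive rational numbers and $t_{ii}\notin\Z$. If $\dim J(W)<\infty$ for some potential $W$, then $\cW(C)\ne\C$.
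\end{thm}

We write $(c_1,c_2,\dots)$ for a chain with consecutive edge labels $c_1,c_2,\dots$. We write $\triangle(a,b;c_1,c_2,\dots)$ for a triangle with labels $a,b,-a-b$, with such a chain attached at the common vertex of the first two edges. All labels are non-zero in $\R/\Z$.

The connected fermionic diagrams with a finite root system are the diagrams in the tables of \cite{H2} all of whose vertices carry $-1$. Up to changing the signs of all labels, they are listed in Table \ref{tab}. The names are those of \cite{AA}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
$\mf{gl}$ & $(a,-a,a,\dots)$, \ $r\ge1$\\
$\mf{osp}$ & $\triangle(a,a;-a,a,-a,\dots)$, \ $r\ge4$\\
D$(2,1;\alpha)$ & $\triangle(a,b)$\\
\hline
$\mf{osp}$ & $(\frac12,\frac14,-\frac14,\frac14,\dots)$, \ $r\ge3$\\
$D_r,E_6,E_7,E_8$ & the Dynkin graph with all labels $\frac12$\\
$G(3)$ & $(\frac12,\frac16)$\\
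$F(4)$ & $(\frac12,\frac12,\frac14)$, \ $\triangle(\frac12,\frac14;\frac12)$\\
\hline
$\mf g(2,3)$ & $(\frac13,\frac13)$\\
$\mf g(4,3)$ & $(\frac13,\frac13,-\frac13)$\\
$\mf{ufo}(4)$ & $(\frac12,\frac13)$, \ $(\frac13,-\frac16)$\\
$\mf{ufo}(6)$ & $\triangle(\frac12,\frac14;-\frac14)$\\
\hline
\end{tabular}
\medskip
\caption{The fermionic diagrams with a finite root system.}\label{tab}
\end{table}

\begin{thm}\label{main}
{\rm(a)} A connected diagram is the diagram of a fermionic Cartan matrix $C$ with $\cW(C)\ne\C$ if and only if, up to sign, it is in Table \ref{tab}.

{\rm(b)} Let $C$ be a fermionic Cartan matrix with a connected diagram and rational $\kappa_{ij}>-1$. Assume that $\kappa_{ij}+\kappa_{jk}+\kappa_{ki}$ is an odd integer for every triangle of the diagram. Then $\cW(C)\neq\C$ if and only if, up to sign, the diagram is in Table \ref{tab}.
\end{thm}

\noindent{\it Example.}\quad
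Let $r=3$, $\kappa_{12}=\kappa_{23}=-2/3$, and let the other $\kappa_{ij}$ vanish. This is type $\mf g(2,3)$. Write ${\bf i}_a^b=Y_i(a/6)/Y_i(b/6)$. Then
\begin{align*}
&{\bf1}_7^5+{\bf1}_1^5{\bf2}_6^2+{\bf2}_0^2{\bf3}_5^1+{\bf2}_4^2{\bf3}_{-1}^1+{\bf1}_3^{-1}{\bf2}_{-2}^2{\bf3}_3^1+{\bf1}_{-3}^{-1}{\bf3}_3^1+{\bf1}_3^{-1}{\bf3}_{-3}^1\\
&\qquad+{\bf1}_{-3}^{-1}{\bf2}_2^{-2}{\bf3}_{-3}^1+{\bf1}_1^{-1}{\bf2}_{-4}^{-2}+{\bf1}_{-5}^{-1}{\bf2}_0^{-2}+{\bf2}_{-6}^{-2}{\bf3}_{-1}^{-5}+{\bf3}_{-7}^{-5}
\end{align*}
is a linear $qq$-character in the sense of \cite{FJM}. For each color it consists of four blocks of length two and four monomials without that color. \qed

\subsection{Changes of normalization}
\begin{lem}\label{norm}
{\rm(a)} $C$ acts surjectively on vectors of families of formal series, and on vectors of polynomials.

{\rm(b)} Suppose that $T$ satisfies \eqref{comm} with $S_i$ replaced by $\rho_iS_i$, for fixed fields $\rho_i$. Then $T[Y^0Y]$ satisfies \eqref{comm} for a suitable $Y^0$.

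{\rm(c)} Replacing $\phi(u)$ by $u$ changes $\cW(C)$ by a linear isomorphism which fixes the constants.
\end{lem}
\begin{proof}
(a) It is enough to consider $\det C$. The group algebra of $\R$ is a domain, so by duality a non-zero element acts surjectively on functions on $\R$ with values in any vector space. On polynomials, $\det C$ acts as a non-zero power series in $\partial$.

(b) By (a), choose $Y^0$ for which the $\rho_i^{-1}$ are screening currents.

(c) The function $h(u)=\log(\phi(u)/u)$ is even. Solve $(\det C)f=-\nabla h$ with $f$ of parity $(-1)^{r+1}$. Then $G=\operatorname{adj}(C)f$ is an even symmetric matrix with $(CG)_{jl}=-\delta_{jl}\nabla h$. Fix $i$ and choose an even $H$ with $\nabla H=-C_{ii}h$. Pair $\log Y_j(x)$ with $\log Y_l(x')$ by $G_{jl}(x-x')$. Pair $\log S_i(x)$ with $\log Y_l(x')$ by $-\delta_{il}h(x-x')$ and with $\log S_i(x')$ by $H(x-x')$. This symmetric pairing respects \eqref{S}. Let $\Theta$ be the operator which sums over all Wick contractions for this pairing. It is invertible, and on symbols in $Y$ it does not depend on $i$. It maps the left side of \eqref{comm} for $T$ and $u$ to $e^{H(0)/2}$ times the left side for $\Theta T$ and $\phi(u)$.
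\end{proof}

From now on $\phi(u)=u$. Set
$$
g_{ij}(u)=u^{\delta_{ij}}\,\frac{\Gamma(u+t_{ij})}{\Gamma(u+1-t_{ij})}.
$$
If $S_j(x)$ is a screening current for $Y$, then both $S_j(x)g_{ij}(x-w)$ and $S_j(x)g_{ij}(w-x)$ are screening currents for $Y^{i,w}$. We have $g_{ij}(u)\sim u^{K_{ij}}$ as $u\to\infty$ in any sector $|\arg u|\le\pi-\ve$.

\section{Words and roots.}\label{sec words}
We realize the Nichols algebra $B$ in the quantum shuffle algebra, \cite{R}. The latter is spanned by words in the alphabet $I$. The product of two words is the sum of their shuffles, with a factor $e^{\pi\ii K_{ij}}$ whenever letters $i,j$ pass each other. The coproduct is deconcatenation. Then $B$ is the subalgebra generated by the letters. It is closed under the coproduct and graded by $\Z^I$. We regard $K$ as a bilinear form on $\Z^I$.

By \cite{Kh}, the Hilbert series $H_B$ is a product of factors $1+e^\beta+\dots+e^{(N-1)\beta}$, $2\le N\le\infty$. The vectors $\beta$ which occur are the positive roots, and their negatives are the negative roots. Thus a primitive (that is, indivisible) vector $\beta>0$ is a root if and only if $e^\beta$ has a positive coefficient in $\log H_B$.

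We use the following facts from \cite{H1}. Let $\gamma\neq\gamma'$ be simple roots. The vector $\gamma'+n\gamma$ is a root for all $n\geq 0$ only if $2K(\gamma,\gamma')+nK(\gamma,\gamma)\notin2\Z$ for all $n\ge0$. If for every $\gamma'$ there is a largest $n=n(\gamma')$ for which it is a root, then $-\gamma$ and the $\gamma'+n(\gamma')\gamma$ are the simple roots of a Nichols algebra with the same form and the same roots. This change of basis is called a reflection. It preserves connectedness of the diagram. Among the roots, it changes the sign of $\pm\gamma$ only.

\subsection{Factorization}
Fix a real linear form $\lambda$ on $\Z^I$. The heights of a word are the values of $\lambda$ on the degrees of its prefixes, including the empty one. Cutting a word at the first and at the last place of minimal height, we write it as $u^-u^0u^+$. Let $B^-$, $B^0$, $B^+$ consist of the elements of $B$ all of whose words are equal to their own part $u^-$, $u^0$, $u^+$, respectively. Note that $B^0$ is a subalgebra.

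\begin{lem}\label{fact}
The series $\log H_{B^0}$ is the sum of the terms $e^\beta$ of $\log H_B$ with $\lambda(\beta)=0$.
\end{lem}
\begin{proof}
It suffices to show that the multiplication $B^-\otimes B^0\otimes B^+\to B$ is bijective. Compare words first by the minimal height, and then by the decreasing length of $u^0$. In the product of $u^-$, $u^0$, $u^+$ the concatenation has coefficient one, and all other words are strictly larger. This gives injectivity. For homogeneous $b\in B$, group the smallest words of $b$ by the degrees of their three parts. Each group is a component of the iterated coproduct of $b$, so it lies in $B^-\otimes B^0\otimes B^+$. Subtracting the products and repeating, we get surjectivity.
\end{proof}

\begin{lem}\label{cusp}
{\rm(a)} Let $\beta>0$ be a primitive root. Let $\lambda(\beta)=0$, and $\lambda(\gamma)\ne0$ for $0<\gamma<\beta$. Then there is a non-zero $b\in B_\beta$ such that $\lambda$ is positive on all proper non-empty prefixes of its words.

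{\rm(b)} Let $\mu,\beta$ be non-proportional positive roots with $K(\mu,\beta)\notin\Z$. Suppose that $\mu,\beta$ are the only lattice points $\gamma$ of their plane with $0<\gamma<\mu+\beta$. Then $\mu+\beta$ is a root.
\end{lem}
\begin{proof}
(a) By Lemma \ref{fact}, $B^0_\beta\neq0$.

(b) Choose $\lambda$ which vanishes exactly on the lattice points of the plane. Then $d=\dim B^0_\mu\dim B^0_\beta>0$. Let $a\in B^0_\mu$, $b\in B^0_\beta$, and $\chi=e^{\pi\ii K(\mu,\beta)}$. In bidegrees $(\mu,\beta)$ and $(\beta,\mu)$, the coproduct of $ab$ is $(a\otimes b,\chi b\otimes a)$ and that of $ba$ is $(\chi a\otimes b,b\otimes a)$. Since $\chi^2\ne1$, we get $\dim B^0_{\mu+\beta}\ge2d$. So the coefficient of $e^{\mu+\beta}$ in $\log H_{B^0}$ is at least $d$.
\end{proof}

\subsection{Roots outside of a hyperplane}
\begin{lem}\label{span}
Let the diagram be connected. If a non-zero linear form $h$ vanishes on all but finitely many primitive roots, then the root system is finite.
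\end{lem}
\begin{proof}
Let $\Sigma$ be the finite set of primitive roots with $h\neq0$. Consider any basis obtained by reflections, and a simple root $\gamma$ in it. Take a shortest path $\gamma_0,\dots,\gamma_m=\gamma$ in its diagram with $h(\gamma_0)\ne0$. By Lemma \ref{cusp}(b), all $\mu_k=\gamma_0+\dots+\gamma_k$ are roots. They lie in $\Sigma$. Hence $\gamma$ lies in the finite set $\Sigma\cup(\Sigma-\Sigma)$.

Suppose that $\beta_n=\gamma'+n\gamma$ is a root for all $n$. Then $h(\gamma)=h(\gamma')=0$, so $m\geq1$. Moreover $K(\gamma,\beta_n)\notin\Z$. Therefore $K(\mu,\beta_n)\notin\Z$ for $\mu=\mu_m$ or for $\mu=\mu_{m-1}$. For $n\ge2$, the coefficients of $\gamma_0,\gamma',\gamma$ show that Lemma \ref{cusp}(b) applies. Thus $\mu+\beta_n\in\Sigma$ for all $n\geq 2$, which is impossible.

So all reflections exist, and only finitely many vectors ever become simple. Keep reflecting at simple roots which are positive for the original basis. The process stops at a basis of negative roots. By then every positive root has changed sign, one at each step.
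\end{proof}

\section{From currents to root systems.}\label{sec nec}
In this section we prove Theorem \ref{nec}.

\subsection{The integrals}
Let $\mc F$ be the span of the products $\prod_{a<b}h_{ab}(w_a-w_b)$ in variables $w_1,\dots,w_n$, where each $h_{ab}(u)$ is holomorphic and of polynomial growth in some sector $|\arg(u-c)|\le3\pi/4$, $c\in\R$. For $F\in\mc F$ and real $\lambda_a$ with sum zero, set
$$
Z_\lambda(F)=\int F(w)\,e^{\sum\lambda_aw_a}\,dw .
$$
The integral is over vertical lines $\operatorname{Re}w_1\gg\dots\gg\operatorname{Re}w_n$, modulo simultaneous translations. It is a Fourier transform, and we understand it as a distribution in $\lambda$. It does not depend on the lines. Hence it is unchanged by real shifts of the arguments of the integrand, and the integral of a derivative is zero.

This distribution is real analytic in each chamber of the hyperplanes $\lambda(U)=\sum_{a\in U}\lambda_a=0$, where $U$ runs over the proper non-empty subsets. Indeed, modulo translations write $\operatorname{Im}w=\sum_md_m1_{U_m}$, with $d_m\ge0$ and nested subsets $U_m$. Insert the regulator $\exp(\ve\sum_{a<b}(w_a-w_b)^2)$, and move the contour by adding $-\frac12\sum_m\operatorname{sgn}(\lambda(U_m))d_m1_{U_m}$ to $\operatorname{Re}w$. The differences $w_a-w_b$ stay in their sectors. On the new contour the integrand decays exponentially, and we can let $\ve\to0$.

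For a word $i_1\dots i_n$ set $\Phi=\prod_{a<b}g_{i_ai_b}(w_a-w_b)$. A linear form $\lambda=(\lambda_i)_{i\in I}$ assigns the value $\lambda_{i_a}$ to the variable $w_a$. Symmetric polynomials are meant to be symmetric in the variables of each color.

\begin{lem}\label{nonzero}
Let $\beta$ and $\lambda$ be as in Lemma \ref{cusp}{\rm(a)}. There are a word of degree $\beta$ and a translation invariant symmetric polynomial $p$ such that $Z_\lambda(\Phi p)\neq0$.
\end{lem}
\begin{proof}
Write the element $b$ of Lemma \ref{cusp}(a) as a linear combination of products of letters. Fix variables $w_1,\dots,w_n$, of which $\beta_i$ have color $i$. For an ordering $\pi$ of them, let $\Phi_\pi$ be the corresponding kernel with its contour. Let $c_\pi$ be the coefficient of the corresponding product of letters.

The function $\sum_\pi c_\pi Z(\Phi_\pi)$ of $(\lambda_1,\dots,\lambda_n)$ is symmetric. If the lemma fails, all its derivatives vanish at the point given by $\lambda$. So it vanishes on a chamber. This remains true after multiplying all kernels by $\prod_{a<b}(w_a-w_b)^{2M}$, where we take $M$ large. The chamber is a cone. Put $\operatorname{Im}w=\xi/\ve$ and let $\ve\to0$. By the asymptotics of $g_{ij}$, the Fourier transform of
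$$
f(\xi)=\prod_{a<b}|\xi_a-\xi_b|^{K_{i_ai_b}+2M}\ \sum_\pi c_\pi\prod_{\substack{a<b\\ \xi_{\pi(a)}>\xi_{\pi(b)}}}\exp\bigl(\pi\ii K_{i_{\pi(a)}i_{\pi(b)}}\bigr)
$$
vanishes on the chamber.

The sum over $\pi$ is the coefficient in $b$ of the word read in the order of increasing $\xi_a$. Thus $f\neq0$. By the property of $b$, the support of $f$ modulo translations lies in a cone $\sum\lambda_{i_a}\xi_a\le-c|\xi|$, $c>0$. So the Fourier transform of $f$ is the boundary value of a non-zero holomorphic function in a tube. Such a boundary value cannot vanish on an open set.
\end{proof}

\subsection{Commutation with the integrals}
Let $\mc P=(x\C[x])^I$. For $T\in\cW(C)$ and $y\in\mc P$ write $T(y)=T[e^y]$. This function determines $T$. Define $D:\mc P\to\mc P$ by $\nabla Dy=Cy$. For $\xi\in\C^I$ we have $D(\xi x^m)=-K\xi x^m$ plus terms of lower degree. By Lemma \ref{norm}(a), $D$ has a linear right inverse $R$.

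Let $\mf h$ be the space of $\eta\in\mc P$ such that $D\eta$ is linear, $D\eta=\lambda(\eta)x$. It is finite-dimensional and contains all linear $\eta$. The map $\lambda:\mf h\to\C^I$ is surjective. For $\eta\in\mf h$ and $y,v\in\mc P$ set
$$
F(\eta;y,v)=T(\eta+y+Rv).
$$
We expand $F$ in the coefficients $y_{i,m},v_{i,m}$ of $x^m$ in $y_i,v_i$. Given a word $i_1\dots i_n$, let $\ell$ be the vector with components
$$
\ell_i(x)=\sum_{a:\,i_a=i}\ \sum_{m\ge1}\frac{x^m}{m(w_a+z)^m}.
$$
We write $[z^{-1}]$ for the coefficient of $z^{-1}$ in the expansion at $z=\infty$.

\begin{lem}\label{ident}
Let $\lambda=\lambda(\eta)$ and $\beta$ be as in Lemma \ref{cusp}{\rm(a)}. For every word of degree $\beta$,
\begin{equation}\label{id}
Z_\lambda\Bigl(\Phi\cdot[z^{-1}]\,F(\eta;y+\ell,v)\,\exp\sum_a(Dy+v)_{i_a}(w_a+z)\Bigr)=0
\end{equation}
as a series in $y,v$.
\end{lem}
\begin{proof}
The fields $S_i(w)=\exp(\lambda_iw+(Dy+v)_i(w))$ are screening currents for $Y=\exp(\eta+y+Rv)$. Let $Y^w$ be obtained from $Y$ by all $n$ replacements $(i_a,w_a)$, and let
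$$
\Psi(w)=\Phi(w)\,T[Y^w]\prod_aS_{i_a}(w_a).
$$
Every Taylor coefficient of $\Psi$ in $y,v$ is $\Phi e^{\sum\lambda_{i_a}w_a}$ times a sum of products of rational functions of one variable.

Fix $a$, and let $w'$ denote the other variables. At each point $x$ which occurs in $T$, write the polar part of $\Psi$ as $\sum_m\Psi_{x,m}(w')(w_a-x)^{-m-1}$. As a function of $w_a$, the product $\Phi S_{i_a}$ is a screening current for the fields with the other $n-1$ replacements. So \eqref{comm} gives $\sum_x\Psi_{x,0}=0$.

The residue of $\Psi(w+z)$ at $z=x-w_a$ is
$$
\sum_m\frac1{m!}\Bigl(\sum_{b\ne a}\partial_b\Bigr)^m\Psi_{x,m}(w'-w_a+x).
$$
Each $\Psi_{x,m}(w'-w_a)$ is the exponential times an element of $\mc F$. By the invariance properties of $Z_\lambda$, the sum of these residues over $x$ has integral zero. Summing over $a$, we get all residues in $z$, that is, $[z^{-1}]\Psi(w+z)$. Since $T$ has degree zero, we may replace $1/(w_a+z-x)$ by $1/(1-x/(w_a+z))$ in $Y^{w+z}$. This gives \eqref{id}.
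\end{proof}

\subsection{Proof of Theorem \ref{nec}}
The group $\Lambda=\lambda^{-1}(2\pi\ii\Z^I)\subset\mf h$ does not change the affine roots. So it acts on $\cW(C)$ by $T(y)\mapsto T(y+\eta)$. The action is locally finite. Choose a non-constant $T$ which is a common eigenvector modulo constants. The Taylor coefficients of $F$ of positive order are exponential polynomials in $\eta$, and they are eigenfunctions of $\Lambda$. Since $\Lambda$ spans $\mf h$, they are linear combinations of exponentials with \emph{constant} coefficients.

Give $y_{i,m}$ and $v_{i,m}$ weight $m$. Let $u(\eta;y,v)$ be the homogeneous component of $F$ of the least weight which depends on $y$. Differentiating $F$ in $v_{i,1}$ is the same as differentiating in $\eta$ along a vector of $\mf h$. Hence $\partial u/\partial v_{i,1}$ does not depend on $y$. Let $u^{\rm top}$ be the part of $u-u|_{y=0}$ of the highest degree in $(y,v)$.

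Let $\beta$ and $\lambda=\lambda(\eta)$ be as in Lemma \ref{cusp}(a). We claim that
\begin{equation}\label{top}
\sum_i\beta_i\,\partial u^{\rm top}/\partial y_{i,m}=0\qquad(m\ge1).
\end{equation}
Take the word from Lemma \ref{nonzero}, and normalize the variables by $\sum w_a=0$. Let $d$ be the least degree of a homogeneous symmetric polynomial $p$ with $Z_\lambda(\Phi p)\ne0$. Let $Z^d$ be the functional equal to $p\mapsto Z_\lambda(\Phi p)$ in degree $d$ and to zero in the other degrees.

Give $w_a$ and $z$ weight $-1$, and put $\sigma=v-Ky$. The exponent in \eqref{id} is $\sum_a\sigma_{i_a}(w_a+z)$, which has weight zero, plus terms of positive weight. Components of $F$ which do not depend on $y$ contribute nothing. So the part of \eqref{id} of the least possible weight in $(y,v)$ reads
$$
[z^{-1}]\ e^{\sum_i\beta_i\sigma_i(z)}H(z)=0,\qquad H(z)=Z^d\Bigl(\bigl(u(\eta;y+\ell,v)-u(\eta;y,v)\bigr)E\Bigr),
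$$
where $E=\exp\sum_a\bigl(\sigma_{i_a}(w_a+z)-\sigma_{i_a}(z)\bigr)$. Here $H$ is a Laurent polynomial in $z$. Adding a constant $c$ to all $v_{i,1}$ does not change $H$, and it multiplies the exponential by $e^{cnz}$. Since $c$ is arbitrary, $H$ has no pole at $z=0$.

The expression $V(z)=Z^d(E)$ is a polynomial in the derivatives of $\sigma$ at $z$. It is non-zero, since the coefficients of $E$ span all symmetric polynomials. If a symmetric $p$ has no constant term, then $Z^d(pE)$ is obtained from $V$ by differentiation in these variables, and has lower degree. Therefore the part of $H$ of the highest possible degree in $(y,v)$ is
$$
V^{\rm top}(z)\sum_{m\ge1}\frac{z^{-m}}m\sum_i\beta_i\frac{\partial u^{\rm top}}{\partial y_{i,m}},
$$
where $V^{\rm top}$ is the top part of $V$. Since $V^{\rm top}(0)\neq0$, this proves \eqref{top}.

By analytic continuation, \eqref{top} holds on the whole hyperplane $\mf h_\beta=\{\eta\mid\lambda(\eta)(\beta)=0\}$. Choose $m$ and a monomial whose coefficient in the vector $(\partial u^{\rm top}/\partial y_{i,m})_{i\in I}$ is not identically zero. This coefficient is a finite sum $\sum_\nu e^{\nu(\eta)}h_\nu$ with constant non-zero vectors $h_\nu$. Different primitive roots $\beta>0$ give different hyperplanes $\mf h_\beta$. So for all but finitely many $\beta$ the forms $\nu$ remain distinct on $\mf h_\beta$, and then $h_\nu(\beta)=0$. Now Lemma \ref{span} applies. \qed

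\section{From potentials to currents.}\label{sec suff}
In this section we prove Theorem \ref{pot}. Choose $N$ such that all $t_{ij}$ lie in $X=\frac1N\Z$. Let $\tilde Q$ be the quiver with vertices $u=(i,c)\in I\times X/\Z$ and arrows $(i,c)\to(j,c+t_{ij})$. It has no loops. Let $\nu(u,u')$ be the number of arrows $u\to u'$ minus $\delta_{uu'}$. Set $a_u=1$ if $c=0$, and $a_u=0$ otherwise.

\subsection{The shuffle module}
For a dimension vector $\gamma$ of $\tilde Q$, consider polynomials in $n=|\gamma|$ variables $\ve_b$ of types $v_b$, with $\gamma_u$ variables of type $u$. In this section, symmetric means symmetric within each type. For a polynomial $p$ in one variable, the operator
$$
e_u(p)f=\sum_{b:\,v_b=u}p(\ve_b)\,f(\dots\widehat{\ve_b}\dots)\prod_{c\ne b}(\ve_c-\ve_b)^{\nu(u,v_c)}
$$
acts on symmetric polynomials and adds one variable of type $u$.

For a word $v=v_1\dots v_n$ and a polynomial $P$, set
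$$
\langle f|v,P\rangle=\Res_{\ve_n=0}\cdots\Res_{\ve_1=0}fP\Delta_v,\qquad
\Delta_v=\prod_b\ve_b^{-a_{v_b}}\prod_{c<b}(\ve_b-\ve_c)^{-\nu(v_c,v_b)} .
$$
The pairing vanishes for $P$ of large degree, so power series $P$ are also allowed. We have
\begin{equation}\label{e}
\langle e_u(p)f|v,P\rangle=\sum_{b:\,v_b=u}\Bigl\langle f\Big|v_1\dots\widehat{v_b}\dots v_n,\ [\ve_b^{-1}]\,P\,\frac{p(\ve_b)}{\ve_b^{a_u}}\prod_{c<b}\frac{(\ve_c-\ve_b)^{\nu(u,v_c)}}{(\ve_b-\ve_c)^{\nu(v_c,u)}}\Bigr\rangle,
\end{equation}
with the expansion at $\ve_b=\infty$. So the $e_u(p)$ act on the functionals $\langle f|$. Let $M=\bigoplus M_\gamma$ be the span of the functionals of all $f=e_{u_1}(p_1)\cdots e_{u_n}(p_n)1$. The commutator of a power sum with $e_u(p)$ is an operator of the same kind. Hence $M_\gamma$ is stable under multiplication by symmetric polynomials.

\begin{lem}\label{vanish}
If $|\gamma|>\dim J(W)$, then $M_\gamma=0$.
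\end{lem}
\begin{proof}
Let $\mc H$ be the moduli space of representations $V$ of $\tilde Q$ of dimension $\gamma$, together with vectors in the $V_{(i,0)}$, $i\in I$, which generate $V$. It is smooth, and the locus $\mc N$ of nilpotent representations is compact, see \cite{Re}. We view symmetric polynomials as cohomology classes, with the $\ve_b$ being the Chern roots of the $V_u$.

The class $f=e_{u_1}(p_1)\cdots e_{u_n}(p_n)1$ is a push-forward from the bundle of complete flags in $V$. The factors $\ve_c-\ve_b$ coming from the arrows form the Euler class of a bundle with a section, whose zeros are the flags of subrepresentations. Such flags exist only over $\mc N$. So $f$ vanishes on $\mc H\setminus\mc N$.

Let $\mathrm{Fl}_v$ parametrize points of $\mc H$ with a chain of quotients $V=V^n\to\dots\to V^0=0$, where the kernel of $V^b\to V^{b-1}$ is one-dimensional of type $v_b$. It maps to $\mc N$. It is a tower of projective bundles: for $u=v_b$, the module $V^b$ is given by a quotient line of the kernel of the surjection $\C^{a_u}\oplus\bigoplus_{u'\to u}V^{b-1}_{u'}\to V^{b-1}_u$. The push-forward formula for projective bundles gives $\langle f|v,P\rangle=\int_{\mathrm{Fl}_v}fP$.

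Since its cycles have integer degree, $W$ lifts to $\tilde Q$. The function $\tr W$ on $\mc H$ vanishes on $\mc N$. A critical point in $\mc N$ would be a $J(W)$-module generated by one vector at each vertex of $Q$, and so would have dimension at most $\dim J(W)$. Thus there is no such point, and the gradient flow of $\operatorname{Re}\tr W$ moves $\mc N$ off itself. Therefore $f$ vanishes on $\mc N$.
\end{proof}

For a dimension vector $\gamma$ set $\omega_u=a_u+\sum_{u'}\gamma_{u'}(\nu(u',u)-\nu(u,u'))$ and $\omega^+_u=\max(\omega_u,0)$. Every vertex of $\tilde Q$ has one arrow to color $i$ and one arrow from color $i$. Hence
\begin{equation}\label{omega}
\sum_{c\in X/\Z}\omega_{(i,c)}=1\qquad(i\in I).
\end{equation}

\begin{lem}\label{low}
There are $\gamma\ne0$ and a non-zero $\langle f|\in M_\gamma$ such that
\begin{enumerate}
\item $\langle f|$ is killed by all $e_u(p)$;
\item $\langle f|$ is killed by all symmetric polynomials without constant term;
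\item $\langle f|v,P\rangle=0$ whenever $P$ is divisible by $\ve_n^m$, $m=\omega^+_{v_n}$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{vanish} there are non-zero vectors with property (1). Take one with the least $|\gamma|$. Then $\gamma\ne0$, since $e_{(i,0)}(1)$ does not kill $M_0$. Multiplication by symmetric polynomials preserves (1), so we can achieve (2).

For a functional $\varphi$ define $(d\varphi)(v,P)=\varphi(vu,P\ve_n^m)$, where $\ve_n$ is the variable of the last letter $u$. By \eqref{e},
$$
d\,e_{u'}(\ve^k)\varphi=e_{u'}(\ve^k)\,d\varphi+\delta_{uu'}s\varphi ,
$$
where $s$ is a homogeneous symmetric polynomial of degree $m+k+1-\omega_u$, and $\omega$ refers to the dimension vector of $\varphi$. By induction, $d$ preserves $M$. For $\varphi=\langle f|$ and $m=\omega_u^+$, properties (1) and (2) show that $d\varphi$ has property (1). By minimality, $d\varphi=0$.
\end{proof}

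\subsection{The Jackson sum}
Fix $\gamma$ and $f$ as in Lemma \ref{low}, and a large integer $L$. Set
$$
\psi_i(w)=\Gamma(-w)\prod_{c\in X\cap[0,1)}\Gamma(L+c-w)^{-\omega^+_{(i,c)}},\qquad
\Delta(w)=\prod_a\psi_{i_a}(w_a)\prod_{a\ne b}\Gamma(w_a-w_b+t_{i_ai_b})E_{ab}.
$$
Here $E_{ab}=1/\Gamma(w_a-w_b)$ if $i_a=i_b$, and $E_{ab}=e^{\pi\ii w_a}$ otherwise.

A configuration $x$ is a multiset of colored points of $X$ whose classes modulo $\Z$ add up to $\gamma$. Order it so that $x_1\le\dots\le x_n$, and let $v(x)$ be the word of classes. Since $t_{ij}>0$, the factor $\Gamma(w_a-w_b+t_{i_ai_b})$ has a pole at $x$ only if $x_a<x_b$. It follows that $\Delta(x+\ve)/\Delta_{v(x)}$ is a power series. For a family $F$ of formal series at the configurations, symmetric within each color, define
$$
\mu(F)=\sum_x\frac1{|\operatorname{Aut}x|}\Bigl\langle f\Big|v(x),\ F(x+\ve)\frac{\Delta(x+\ve)}{\Delta_{v(x)}}\Bigr\rangle .
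$$
The order of equal points is immaterial, as there are no poles between them.

If $x_1<0$, the first residue vanishes. If $x_n\ge L$, the term vanishes by Lemma \ref{low}(3). So $\mu$ is a finite sum over configurations in $[0,L]$. It is non-zero for large $L$, because $\Delta(x+\ve)/\Delta_{v(x)}$ is invertible when $0\le x_1\ll\dots\ll x_n<L$.

\begin{lem}\label{kill}
Let $\Omega\supset[0,L]$ be a bounded interval. For all fields $S_1,\dots,S_r$ and all $i$,
\begin{equation}\label{killeq}
\sum_{y\in X\cap\Omega}\Res_{w=y}\ \psi_i(w)S_i(w)\ \mu\Bigl(\prod_aS_{i_a}(w_a)\,g_{ii_a}(w_a-w)\Bigr)dw=0 .
\end{equation}
\end{lem}
\begin{proof}
Fix $u$ of color $i$. Form the same sum as $\mu$ with $e_u(p)f$ in place of $f$. Apply it to the $F$ equal to $\prod S$ at the configurations in $\Omega$ and to zero at the others. By Lemma \ref{low}(1) the result is zero.

Expanding $e_u(p)f$, we get a sum over pairs consisting of a configuration $x$ and a point $y$ of class $u$. Let $w=y+\ve$ be the variable at $y$. The factors $(\ve_c-\ve)^{\nu(u,v_c)}$ cancel all poles between $w$ and the later variables. So the residue in $\ve$ can be taken last. By the reflection formula for $\Gamma$,
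$$
\frac{\Delta(w_1,\dots,w_n,w)}{\Delta(w_1,\dots,w_n)}\prod_c(\ve_c-\ve)^{\nu(u,v_c)}=\psi_i(w)\prod_cg_{ii_c}(w_c-w)\cdot U(\ve;\ve_1,\dots,\ve_n).
$$
Here $U$ is an invertible power series, symmetric in the $\ve_c$ and independent of $x,y$. By Lemma \ref{low}(2) we can replace $U$ by $U(\ve;0)$. Take for $p$ a long enough truncation of $1/U(\ve;0)$, and sum over $u$.
\end{proof}

\subsection{Proof of Theorem \ref{pot}}
Let $x^0$ be the configuration in $[0,1)$. Let $S_i$ be screening currents for $Y$, and consider
$$
T_0=\mu\Bigl(\prod_aS_{i_a}(w_a)\Bigr)\Big/\prod_aS_{i_a}(x^0_a).
$$
By \eqref{S}, the product $\prod S_{i_a}(x_a+\ve_a)$ is a product of affine roots times $\prod S_{i_a}(x^0_a+\ve_a)$, with the points matched by class. The last factor is symmetric, so by Lemma \ref{low}(2) it can be replaced by its constant term. Thus $T_0$ is a symbol in $Y$ of degree zero. It is non-zero, since by Lemma \ref{norm}(a) the fields $S_i$ can be prescribed arbitrarily. Its arguments lie in $\Omega=[-c,L+c]$, with $c$ independent of $L$.

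Put $\chi_i(w)=\psi_i(w)\prod_ag_{ii_a}(x^0_a-w)$. Then \eqref{killeq} reads
$$
\sum_{y\in\Omega}\Res_{w=y}\chi_i(w)S_i(w)T_0[Y^{i,w}]\,dw=0 .
$$
Let $m_i(y)\in\Z$ be the order of the pole of $\chi_i$ at $y$, and let $T_1=\prod_i\prod_{y\in\Omega}Y_i(y)^{m_i(y)}$. If $y\in X$ is not within a bounded distance of the ends of $\Omega$, then $m_i(y)=\omega_{(i,y)}$. By \eqref{omega}, the degree of $T_1$ in each color is $L+O(1)$. For large $L$ it is positive.

Choose a product $T_2$ of inverses $Y_i(y)^{-1}$, $y\notin\Omega$, such that $T=T_0T_1T_2$ has degree zero. On $\Omega$, the rational function $(T_1T_2)[Y^{i,w}]/(T_1T_2)[Y]$ has the same zeros and poles as $\chi_i$. Outside of $\Omega$, the function $T[Y^{i,w}]$ has no poles. So $T$ satisfies the assumption of Lemma \ref{norm}(b), and we obtain a finite current. It is not constant, because of the factor $T_2$. \qed

\section{The potentials.}\label{sec pot}
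Let all $t_{ij}$ be positive and rational. We delete from $Q$ the pairs of arrows $i\rightleftarrows j$ with $\kappa_{ij}\in\Z$ and the loops with $\kappa_{ii}=0$. This is harmless: the corresponding $2$-cycles and squares of loops have integer degree, and adding them to $W$ restores the quiver without changing $J(W)$. In the fermionic case $Q$ is now the double of the diagram. The degree of the $2$-cycle along an edge is congruent to the label. The parity condition in Theorem \ref{main}(b) says that the oriented triangles have integer degree.

\begin{prop}\label{JF}
For every matrix as in Theorem \ref{main}{\rm(b)} whose diagram is in Table \ref{tab} up to sign, there is a potential $W$ with $\dim J(W)<\infty$.
\end{prop}

\subsection{Reduction to one vertex}
Let $\mf m$ be the ideal generated by the arrows. We identify a vertex $e$ with its idempotent.

\begin{lem}\label{bert}
Suppose that $J(W_0)e/J(W_0)\tau$ is finite-dimensional for a potential $W_0$ and a linear combination $\tau$ of cycles at $e$ of positive length. Then $J(W)e$ is finite-dimensional for some potential $W$.
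\end{lem}
\begin{proof}
For some $n$, all paths of length $n$ from $e$ vanish modulo the relations, the left multiples of $\tau$, and $\mf m^{n+1}$. This persists for $W=W_0+W_1$, if the cycles in $W_1$ have length at least $n+2$. So $P=J(W)e$ is a finitely generated right $\C[[\tau]]$-module, with a number of generators bounded by some $n'$ independent of $W_1$.

Every cycle has powers of integer degree. So we can choose a finite-dimensional space of such $W_1$ whose traces vanish simultaneously, in dimensions at most $n'$, only on nilpotent representations. By Bertini's theorem, for generic $W_1$ all representations in these dimensions with $\tr W=0$ and $d\tr W=0$ are nilpotent.

If $\dim P=\infty$, then $P$ modulo torsion is a representation over $\C[[\tau]]$ of rank at most $n'$. It satisfies $d\tr W=0$ and has a nilpotent special fiber, so $\tr W=0$. But the image of $e$ is non-zero and $\tau^k\cdot e=e\cdot\tau^k$. Thus the generic fiber is not nilpotent, a contradiction.
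\end{proof}

The condition $\mf m^ne=0$ in $J(W)$ is Zariski open in $W$. By induction on $r$, for generic $W$ the quotient of $J(W)$ by the ideal generated by $e$ is finite-dimensional, since subdiagrams again have finite root systems. If also $\dim J(W)e<\infty$, then $\mf m$ is nilpotent in $J(W)$. Hence it suffices to find $e$, $W_0$, and $\tau$ as in Lemma \ref{bert} for each diagram.

\subsection{Alternating chains and triangles}
Each diagram in Table \ref{tab} is a union of alternating chains $(a,-a,a,\dots)$, and possibly a triangle, attached at one vertex $e$. We denote the $2$-cycles at $e$ by $x,y,z$. We take $W_0$ to be a cyclic polynomial $f(x,y,z)$ plus the standard terms below. We write $f_x,f_y,f_z$ for the cyclic derivatives, and $R=eJ(W_0)e$.

Consider a chain of length $l$ with arrows $a_k$ pointing away from $e$ and opposite arrows $a_k^*$. Let $y=a_1^*a_1$. The standard terms are $\sum_{k<l}a_ka_k^*a_{k+1}^*a_{k+1}$. Put $p_k=a_k\cdots a_1$. The relations give, by induction, $a_k^*p_k=\pm p_{k-1}c_k$, where $c_k=y$ for odd $k$ and $c_k=f_y$ for even $k$. They also give $p_lc_{l+1}=0$, and $yf_y=-a_1^*a_2^*a_2a_1=f_yy$. Hence
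\begin{equation}\label{tail}
[y,f_y]=0,\qquad y^{\lfloor l/2\rfloor+1}f_y^{\lceil l/2\rceil}=0 .
\end{equation}

Consider a triangle with arrows $a,b$ starting at $e$, and $c$ going from the end of $a$ to the end of $b$. Let $x=a^*a$, $y=b^*b$. The standard terms are $b^*ca+a^*c^*b$. The relations give $ab^*=ba^*=0$, $ca=-bf_y$, $c^*b=-af_x$, and the opposite ones. Hence
\begin{equation}\label{tri}
xy=yx=0,\qquad yf_y=f_xx,\qquad xf_x=f_yy .
\end{equation}

These formulas show that $R$ is topologically generated by $x,y,z$, and that $J(W_0)e$ is a finitely generated right $R$-module. So we only need $\tau$ with $\dim R/R\tau<\infty$. We use the classical fact that
$$
\Pi(k,l,m)=\C\langle x,y\rangle/(x^k,y^l,(x+y)^m)
$$
is finite-dimensional if $1/k+1/l+1/m>1$. It is the corner of a Dynkin preprojective algebra at the branch vertex.

\subsection{The cases of the series and of types $D$, $E$}
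For type $\mf{gl}$, take for $e$ an end vertex, $f=0$, and $\tau=y$. For D$(2,1;\alpha)$ take $f=0$ and $\tau=x+y$.

For $\triangle(a,a;-a,\dots)$ take $f=(x+y)z$. By \eqref{tri}, $zx=yz$ and $xz=zy$. So $R$ is finitely generated as a module over the central power series in $x+y$ and $z^2$. By \eqref{tail}, $z(x+y)$ is nilpotent. Take $\tau=x+y+z^2$.

For $(\frac12,\frac14,-\frac14,\dots)$ let $x,y$ be the first two edges and $f=x^2/2+xy^2$. Then $y^2$ is central, and $\tilde x=x+y^2/2$ satisfies $\tilde x^2=y^4/4$. So $\tau=\tilde xy+y\tilde x=f_y+y^3$ is central, and $R$ is generated by $1,\tilde x,y,\tilde xy$ over $\C[[\tau,y^2]]$. By \eqref{tail}, $y$ is nilpotent modulo $\tau$.

For $D_r$ and $E_r$, with arms of lengths $l_1,l_2,l_3$, take $f=xy+yz+zx$ and $\tau=x+y+z$. By \eqref{tail}, $\tau$ is central and $R/R\tau$ is a quotient of $\Pi(l_1+1,l_2+1,l_3+1)$.

\subsection{The cases of $\mf g(2,3)$ and $\mf g(4,3)$}
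Let $x,y$ be the first two edges, $f=x^2y+xy^2$, and $\tau=(x+y)^2$. Then $f_x=\tau-x^2$ and $f_y=\tau-y^2$. So $\tau$ is central, and $R/R\tau$ is a quotient of $\Pi(3,4,2)$.

\subsection{The cases of $\mf{ufo}(4)$, $G(3)$, and the chain of type $F(4)$}
Put $\rho=yxy^2+y^2xy$. In any algebra with $x^2=y^3=[x,\rho]=0$, we have
\begin{equation}\label{four}
(x+y)^4=\rho+xy^2x+yxyx+xyxy,
\end{equation}
and this element commutes with $x$ and $y$.

For $(\frac12,\frac13)$ take $f=x^2/2+y^3/3+xyxy^2$. Then $f_x=x+\rho$. In the graded algebra associated to the filtration of $R$ by length, \eqref{tail} gives $x^2=y^3=[x,\rho]=0$. So $\tau=(x+y)^4$ is central there, and the quotient by it is a quotient of $\Pi(2,3,4)$. Hence $\dim R/R\tau<\infty$.

In the next three cases we find a central element $t$ and an element $s$, central modulo $t$, such that $R/(t,s)$ is finite-dimensional and $tR$ is finitely generated over $\C[[t]]$. For generic $c\in\C$, right multiplication by $\tau=s+ct$ then has a finite-dimensional cokernel both on $R/tR$ and on $tR$. So it has one on $R$.

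For $(\frac13,-\frac16)$ take $f=x^3/3+xy^2$. For $(\frac12,\frac12,\frac14)$ let $x,y$ be the last two edges and $f=x^2/2+xy^2$. In both cases \eqref{tail} shows that $t=y^2$ is central, that $yxy=-tx$, and that $x^3=-tx$ or $x^3=-tx^2$, respectively. It follows that $t(xy+yx)=0$, so $tR$ is finitely generated over $\C[[t]]$. Modulo $t$, the element $s=(x+y)^3$ equals $x^2y+xyx+yx^2$ and is central. The algebra $R/(t,s)$ is a quotient of $\Pi(3,2,3)$.

For $(\frac12,\frac16)$ take $f=x^2/2+xy^3$. Then $t=y^3$ is central and $x^2=\rho=-tx$. By \eqref{four}, $s=(x+y)^4$ is central modulo $t$, and $R/(t,s)$ is a quotient of $\Pi(2,3,4)$. Multiplying $\rho=-tx$ by $y$ gives $y^2xy^2=-t(xy+yx)$. Modulo $t^2R$ we find
$$
-t\,xyxy\equiv(y^2xy^2)xy=y^2x(y^2xy)\equiv-(y^2xy)xy^2\equiv yx(y^2xy^2)\equiv-t\,yxyx .
$$
Hence $t\,xyxyx\in t^2R$. So $tR/t^2R$ is spanned by $t$ times the words which avoid $x^2$, $y^3$, $y^2xy$, $xyxyx$. There are finitely many of them.

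\subsection{The cases of $\mf{ufo}(6)$ and the triangle of type $F(4)$}
In both cases $x,y$ are the edges of the triangle at $e$ with labels $\frac12,\frac14$, and $z$ is the remaining edge at $e$.

For $F(4)$ take $f=z(x+y^2)+z^2/2$. By \eqref{tail} and \eqref{tri}, $\tau=x+y^2$ is central. Modulo $\tau$ we have $y^3=z^2=y^2z+yzy+zy^2=0$. Multiplying the last relation by $z$ on either side gives $yzyz=zyzy$. Hence $zyzyz=0$. Only finitely many words avoid $y^3$, $z^2$, $y^2z$, $zyzyz$.

For $\mf{ufo}(6)$ take $f=yz+x^2/2+xz^2$, so that $f_x=x+z^2$ and $f_z=y+xz+zx$. The relations include $xy=yx=zf_z=f_zz=0$, $yz=f_xx$, and $zy=xf_x$. They imply
\begin{equation}\label{x2}
x^2=-xz^2-zxz-z^2x .
\end{equation}
The element $\tau=f_z+z^3$ commutes with $z$. It commutes with $x$ by \eqref{x2}, and $y\tau=y^2+f_xxf_x=\tau y$. Modulo $\tau$ we can eliminate $y$, and we get $z^4=0$ and $xzx=zxz^2+z^2xz$.

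Filter $R/R\tau$ by the number of letters $x$. In the associated graded algebra write $[a,b,\dots]=xz^axz^bx\cdots$. Then $[0]=[1]=0$. Reducing the word $x^2zx$ in two ways gives $[3]=-z[2]-[2]z$. Multiplying this by $xz^a$, $a=1,2,3$, on the left, we get
$$
[2,2]=0,\qquad[2,3]=-[3,2],\qquad[3,3]=-[3,2]z .
$$
So every $[a,b,c]$ is zero or a right multiple of $[2,3,2]$ or of $[3,3,2]$. Now $[2,3,2]=-[2,2,3]=0$ and $[3,3,2]=-[3,2,3]=[2,3,3]=-[2,3,2]z=0$. Thus words with four letters $x$ vanish, and $R/R\tau$ is finite-dimensional.

This completes the proof of Proposition \ref{JF}. \qed

\subsection{Proof of Theorem \ref{main}}
In both parts, necessity follows from Theorem \ref{nec} and \cite{H2}. Sufficiency in (b) follows from Proposition \ref{JF} and Theorem \ref{pot}.

Take a diagram from Table \ref{tab}, with either sign. If its labels are rational, lift them to $\kappa_{ij}\in(-1,0)$, and put $\kappa_{ij}=0$ for the other pairs. If there is a triangle with sum $-2$, add $1$ to one of its exponents. This gives a Cartan matrix to which (b) applies.

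If some label is irrational, the type is $\mf{gl}$, $\mf{osp}$, or D$(2,1;\alpha)$. In the first two cases take the Cartan matrices and the vector $qq$-characters of \cite[Sections 3.2, 3.3]{FJM}, with $q_1=q^a$, $-1<a<0$. In the third case lift the labels as above and take the $18$-term current of \cite[Section 6.5]{FJM}. Its coefficients are regular when the three exponents are not integers, so by continuity it commutes with the screenings for all such values. \qed

\subsection{Examples with bosonic roots}
Theorem \ref{pot} also gives exceptional algebras of higher rank. Let $n\in\{2,3,4,5\}$. Delete $n-1$ vertices from the end of the long arm of the graph $E_8$, and let $o$ be the vertex to which they were attached. Put $K_{oo}=1$ and $K_{ii}=2n/(n+1)$ for $i\neq o$. Put $K_{ij}=-n/(n+1)$ for adjacent vertices and $K_{ij}=0$ for the other pairs. In the notation of \cite{AA}, these are the types $\mf g(8,6)$, $\mf{ufo}(2)$, $\mf{el}(5;5)$, $\mf{ufo}(5)$, of ranks $7,6,5,4$.

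\begin{prop}
For these four Cartan matrices, $\cW(C)\ne\C$.
\end{prop}
\begin{proof}
Let $\varphi_i$ be the loop at $i\ne o$. Orient the edges, and let $\mu_i$ be the component of $\sum_a(aa^*-a^*a)$ at $i$. All cycles in
$$
W_0=\sum_{i\ne o}\varphi_i\mu_i+\mu_o^{n+1}/(n+1)
$$
have degree one. The relations say that $\mu_i=0$ for $i\neq o$, and that $\tau=\mu_o^n+\sum_{i\neq o}\varphi_i$ commutes with all arrows $a,a^*$. So $\tau$ is central. A module over $J(W_0)/(\tau)$ extends to a module over the preprojective algebra of $E_8$, by placing the images of $\mu_o,\dots,\mu_o^{n-1}$ at the deleted vertices. Hence all long paths vanish in $J(W_0)/(\tau)$. Lemma \ref{bert} applies at every vertex, so $\dim J(W)<\infty$ for generic $W$. Now use Theorem \ref{pot}.
\end{proof}

\end{document}
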